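\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\km}{\langle k\rangle}

\title{Sharp bounds on the number of time delays that can be removed from a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shifting the time origin of each unit in a delay-coupled network changes the time delays and preserves the dynamics. On a connected network with $n$ vertices, $n-1$ time delays can always be removed in this way. We determine how far this guarantee can be raised when the time delays take $q$ distinct values. If the largest value is at most twice the smallest, a polynomial-time algorithm removes a number of time delays of order at least $nk^{1/q}$ from every network of minimum degree $k$. On every topology our guarantee is optimal up to a logarithmic factor, and up to a constant factor when the degrees are comparable. If the ratio of the extreme values exceeds two, the bound $n-1$ is exact even on some dense networks. In both regimes we find the exponent of the best approximation ratio attainable in polynomial time, as a function of the degree, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. We also obtain the order of the optimum for uniformly random time delays on any network.
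\end{abstract}

\section{Introduction}

Signals need time to travel between the units of a network. In coupled lasers and in populations of oscillators, this time can decide whether the units synchronize \cite{soriano,yeung}. Models with a separate time delay on each connection are hard to analyse and to integrate, so it is useful to know how many of these time delays are really needed.

The componentwise time-shift transformation of L\"ucken, Pade, Knauer and Yanchuk \cite{lucken13,lucken15} gives a first answer. On a connected network with $n$ vertices it cancels the $n-1$ time delays of a suitable spanning tree, and for generic time delays nothing more is possible. Wagemakers and Sanju\'an \cite{ws} proposed to minimize the sum of the time delays with the simplex algorithm. They proved that the number $n_z$ of zero time delays is again at least $n-1$. For commensurable time delays they observed larger values, which grow with the density of the network and fall as the number of delay values increases. With Used, they later treated identical time delays on bidirectional networks by means of cuts, and conjectured that a maximum cut is optimal \cite{wus}. To our knowledge, $n-1$ has remained the best general guarantee for nonidentical time delays.

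The same transformation is called retiming in circuit design, where Leiserson and Saxe minimized the total delay in polynomial time \cite{ls}, and loop shifting in compiler theory. There, Darte and Huard studied the number of zero edges and proved NP-completeness results for maximization problems of this kind \cite{dh00,dh05}. We claim no novelty for the hardness of exact optimization.

Here we show that the answer depends on a threshold. Suppose that the network has $l$ edges and that its time delays take values in a fixed set $\{a_1<\dots<a_q\}$. Our results are summarized below, where $k_{\max}$ and $\km$ are the maximum and mean degree.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & $a_q\le 2a_1$ & $a_q>2a_1$\\
\hline
Best guarantee for $n_z$ with minimum degree $k\le n/2$ & $\Theta(nk^{1/q})$ & $n-1$\\
Best guarantee for $n_z$ with $l\le n^2/4$ edges & $\Theta(n+l^{(q+1)/(2q)})$ & $n-1$\\
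Approximation ratio attained in polynomial time & $O(k_{\max}^{1-1/q})$ & $\km$\\
Ratio not attainable unless $\mathrm{NP}\subseteq\mathrm{BPP}$ ($q\ge2$) & $k_{\max}^{1-1/q-\varepsilon}$ & $\km^{1-\varepsilon}$\\
\hline
\end{tabular}
\end{center}
The guarantees do not require commensurable values. The linear program of \cite{ws} does not attain those of the first column: we give dense networks with identical time delays on which its unique solution has only $n-1$ zeros. All the results are analytical.

\section{Admissible time-shift transformations}

Let $G=(V,E)$ be a weakly connected directed graph with $n\ge2$ vertices and $l$ edges. It has no loops and at most one edge for each ordered pair of vertices. The edge $(u,v)$ carries a time delay $\tau_{uv}\ge0$, and the dynamics is
\begin{equation}
\dot x_v(t)=f_v\big(x_v(t),(x_u(t-\tau_{uv}))_{(u,v)\in E}\big).
\end{equation}
For $\eta\in\mathbb R^V$, the variables $y_v(t)=x_v(t+\eta_v)$ obey the same equations with time delays
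\begin{equation}\label{shift}
\tilde\tau_{uv}=\tau_{uv}+\eta_u-\eta_v .
\end{equation}
We call the shift $\eta$ \emph{admissible} if every $\tilde\tau_{uv}$ is nonnegative. The two systems are then dynamically equivalent in the sense of \cite{lucken15}. An edge with $\tilde\tau_{uv}=0$ is a \emph{zero edge}. We write $n_z$ for the number of zero edges and $n_z^*$ for its maximum over all admissible shifts. Spanning trees and components are always taken without regard to orientation.

We need the known spanning tree bound \cite{lucken15} in the following form.

\begin{prop}\label{tree}
Any admissible shift can be changed in polynomial time, without losing a zero edge, into an admissible shift whose zero edges contain a spanning tree.
\end{prop}

\begin{proof}
Let $C\ne V$ be a component of the graph of zero edges. If some edge enters $C$, raise $\eta$ on $C$ by the smallest transformed time delay of an entering edge. Otherwise some edge leaves $C$, and we lower $\eta$ on $C$ by the smallest transformed time delay of a leaving edge. The shift stays admissible, no zero edge is lost, and the number of components decreases. Repeat until one component remains.
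\end{proof}

\section{Graph and time delay characteristics}

The degree $k_v$ of a vertex counts both its incoming and its outgoing edges. Its extreme values are $k_{\min}$ and $k_{\max}$, and its mean is $\km=2l/n$. For real $d$, let $\nu(d)$ be the number of vertices with $k_v\ge d$.

The time delays belong to a set $D=\{a_1<\dots<a_q\}\subset[0,\infty)$. We call $D$ \emph{narrow} if $a_q\le2a_1$ and \emph{wide} otherwise. For example, any finite grid in the interval $[\tau_m,\tau_m+0.5]$, used for the oscillators in \cite{ws}, is narrow when $\tau_m\ge0.5$. For narrow sets, the relevant characteristic of the graph will be a fractional moment of its degrees,
\begin{equation}
M=\sum_{v}k_v^{1/q}=n\langle k^{1/q}\rangle .
\end{equation}

For wide sets, large degrees alone guarantee nothing.

\begin{prop}\label{wide}
If $D$ is wide, then for every $n\ge3$ there is a network with time delays in $D$, $k_{\min}\ge n/2$ and $n_z^*=n-1$.
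\end{prop}

\begin{proof}
Take a vertex $h$ and split the others as evenly as possible into sets $L$ and $R$. For all $u\in L$ and $v\in R$, include the edges $(u,h)$ and $(h,v)$ with time delay $a_1$, and the edge $(u,v)$ with time delay $a_q$. Every admissible shift gives
\[
\tilde\tau_{uv}=\tilde\tau_{uh}+\tilde\tau_{hv}+a_q-2a_1>0 .
\]
Only the $n-1$ edges at $h$ can vanish, and Proposition \ref{tree} gives equality.
\end{proof}

Deleting edges from $L$ to $R$ gives examples with $n_z^*=n-1$ for every $l$ between $n-1$ and $n^2/4$.

\section{Optimization of the number of zero time delays}

We first explain why the sum of the time delays can be a poor objective. Take a complete bidirectional graph on $n-1$ vertices, add a root with an edge to each of them, and give all edges the same positive time delay. The sum of the time delays inside the complete graph does not depend on the shift. The total is therefore minimal exactly when all edges from the root vanish. This forces $\eta$ to be constant on the complete graph, whose time delays stay positive. The linear program of \cite{ws} thus returns $n_z=n-1$. We shall see that at least $l/4=(n-1)^2/4$ zeros are possible.

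Our method selects a set $S$ of source vertices, and lets every other vertex cancel its fastest connections from $S$:
\begin{equation}\label{etaS}
\eta_v=\begin{cases}
0,& v\in S,\\
\min\big(\{a_q\}\cup\{\tau_{uv}:u\in S,\ (u,v)\in E\}\big),& v\notin S.
\end{cases}
\end{equation}
The size of $S$ is tuned so that many of these fastest connections tie. The analysis compares geometrically decreasing sampling rates, a device familiar from distance oracles \cite{tz}.

\begin{prop}\label{main}
There is a deterministic polynomial-time algorithm which, on every network with time delays in a narrow set of $q$ values, finds an admissible shift with $n_z\ge n-1$ and
\begin{equation}\label{tail}
n_z\ge\frac{d^{1/q}\,\nu(d)}{32q}\qquad\text{for all real } d\ge1 .
\end{equation}
In particular $n_z\ge nk_{\min}^{1/q}/(32q)$. The same shift satisfies
\begin{equation}\label{three}
n_z\ge\frac{M}{32\,\big(q+\ln(k_{\max}/k_{\min})\big)},\qquad
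n_z\ge\frac{l}{32q\,k_{\max}^{1-1/q}},\qquad
n_z\ge\frac{l^{(q+1)/(2q)}}{96q}.
\end{equation}
For $q=1$ it satisfies $n_z\ge l/4$.
\end{prop}

\begin{proof}
\emph{Admissibility.} Consider the shift (\ref{etaS}) and an edge $(u,v)$. If $v\in S$, then $\tilde\tau_{uv}=\tau_{uv}+\eta_u\ge0$. If $u\in S$ and $v\notin S$, then $\eta_u=0$ and $\eta_v\le\tau_{uv}$. If neither vertex is in $S$, then $\tau_{uv}+\eta_u\ge2a_1\ge a_q\ge\eta_v$. So the shift is admissible for every $S$.

\emph{The algorithm.} Say that $(u,v)$ \emph{wins} if $u\in S$, $v\notin S$, and no edge from $S$ to $v$ has a time delay strictly smaller than $\tau_{uv}$. Winning edges are zero edges.

Suppose that each vertex joins $S$ independently with probability $p$. Given the decisions for some of the vertices, the probability that an edge wins is either zero or an explicit product of factors $p$ and $1-p$. We can thus decide the vertices one at a time, never decreasing the conditional expectation of the number of winning edges \cite{as}. This produces a set $S$ with at least the expected number of winning edges.

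The algorithm does so for $p=1/(2m)$, $m=1,\dots,n$. It repeats the procedure with all edges reversed; a shift $\eta$ of the reversed network gives the same time delays as the shift $-\eta$ of the original. It keeps the best of these $2n$ shifts and applies Proposition \ref{tree}, so that $n_z\ge n-1$.

\emph{Proof of (\ref{tail}).} Fix $d\ge1$ with $\nu(d)>0$ and define $z\ge1$ by $z^q=\max(1,d/2)$. Then $z\ge d^{1/q}/2$. A vertex of degree at least $d$ has in-degree or out-degree at least $z^q$. After reversing the network if necessary, at least $\nu(d)/2$ vertices have in-degree at least $z^q$.

For such a vertex $v$, let $c_j(v)$ count its incoming edges with time delay at most $a_j$, and put $c_0(v)=0$. Since $c_0(v)<1$ and $c_q(v)\ge z^q$, there is an index $j\in\{1,\dots,q\}$ with
\begin{equation}\label{jump}
c_{j-1}(v)<z^{j-1},\qquad c_j(v)\ge z^j .
\end{equation}
One index $j$ serves at least $\nu(d)/(2q)$ vertices. Take $m=\lceil z^{j-1}\rceil$ and $p=1/(2m)$. Then $m\le n$ and $m\le 2z^{j-1}$.

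Let $v$ satisfy (\ref{jump}), and let $(u,v)$ have time delay at most $a_j$. This edge wins if $S$ contains $u$ and avoids both $v$ and the sources of the faster edges into $v$. There are at most $1+c_{j-1}(v)\le m$ vertices to avoid, all different from $u$. The edge therefore wins with probability at least
\[
p(1-p)^m\ge p(1-mp)=\frac1{4m}.
\]
The expected number of winning edges into $v$ is at least $z^j/(4m)\ge z/8$. Summing over $v$ gives $n_z\ge z\nu(d)/(16q)$, and (\ref{tail}) follows.

\emph{Proof of (\ref{three}).} Put $B=32qn_z$, so that $\nu(d)\le Bd^{-1/q}$ for $d\ge1$. Then
\[
M=nk_{\min}^{1/q}+\int_{k_{\min}^{1/q}}^{k_{\max}^{1/q}}\nu(z^q)\,dz\le B+\frac Bq\ln\frac{k_{\max}}{k_{\min}},
\]
which is the first inequality. If $q=1$ and $p=1/2$, each edge wins with probability $1/4$, as in the usual random directed cut. Hence $n_z\ge l/4$, which implies the other two inequalities. If $q\ge2$, then for real $K\ge1$
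\begin{equation}\label{low}
\sum_{v:\,k_v\le K}k_v\le\sum_{d=1}^{\lfloor K\rfloor}\nu(d)\le 2BK^{1-1/q}.
\end{equation}
For $K=k_{\max}$ the left side is $2l$, which gives the second inequality. Now take $K=B^{q/(q+1)}$. By (\ref{low}), at most $2K^2$ edges meet a vertex of degree at most $K$. There are at most $\nu(K)^2\le K^2$ other edges. So $l\le3K^2$, which gives the third inequality.
\end{proof}

Since $n_z^*\le l$, the algorithm approximates the optimum within a factor $32q\,k_{\max}^{1-1/q}$. If a small total delay is also wanted, the linear program of \cite{ws} can be solved afterwards with the zero edges held fixed.

The two conjectures of \cite{wus} concern bidirectional networks with a single time delay $a>0$, and both hold. One is the bound $n_z^*\ge l/4$. The other states that $n_z^*$ is the size of a maximum cut of the underlying undirected graph. To see this, colour $v$ by the parity of $\lfloor\eta_v/a\rfloor$. A zero edge has $\eta_v=\eta_u+a$, so it joins different colours, and its reverse is not a zero edge. Hence $n_z^*$ is at most the maximum cut. The shift (\ref{etaS}), with $S$ one side of that cut, attains it.

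\section{Random time delays and optimality of the bound}

To prove that Proposition \ref{main} is sharp, we must control all admissible shifts at once. We do this for random time delays, adapting the sampling argument of Clarkson and Shor \cite{cs}. We also identify spanning trees by their degrees, an idea used by Postnikov for triangulations of root polytopes \cite{postnikov}. It is convenient to allow the value $\tau_e=\infty$, meaning that the edge $e$ is absent.

\begin{prop}\label{moment}
Let $P$ be a set of ordered pairs of distinct vertices, and let $(\tau_e)_{e\in P}$ be independent random variables with values in $D\cup\{\infty\}$. Suppose that the edges present with probability one connect all $n$ vertices. For $\lambda>1$ put
\[
\mu_e=\max\Big(0,\ \max_{a\in D}\big[2(\lambda-1)\Pr(\tau_e=a)-\Pr(\tau_e<a)\big]\Big).
\]
Then
\begin{equation}\label{upper}
\E\,n_z^*\le n-1+\frac{(n-1)\ln32+\sum_{e\in P}\mu_e}{\ln\lambda}.
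\end{equation}
\end{prop}

\begin{proof}
To break ties, give the pairs $e\in P$ distinct powers of two as weights $w_e$. For a spanning tree $T\subseteq P$, let $\xi^T$ satisfy $\xi^T_v-\xi^T_u=w_{uv}$ for $(u,v)\in T$. For $f=(u,v)\in P\setminus T$, the number $w_f+\xi^T_u-\xi^T_v$ is a signed sum of distinct powers of two, so it is not zero. We say that $T$ \emph{favours} $f$ if this number is positive. This notion does not depend on the time delays.

If all edges of $T$ are present, let $\eta^T$ be a shift that cancels their time delays, and put $h_f=\eta^T_v-\eta^T_u$. Call $T$ \emph{basic} if all its edges are present and every $f\in P\setminus T$ satisfies $\tau_f\ge h_f$, with equality only when $T$ favours $f$.

\emph{Every outcome, connected or not, has at most $16^{n-1}$ basic trees.} Replace the time delays by $\tau+\theta w$, with $\theta>0$ small. For each basic $T$, the shift $\eta^T+\theta\xi^T$ makes them zero on $T$ and positive on all other present edges. Suppose that two distinct basic trees $T,T'$ have the same in-degree and the same out-degree at every vertex. By (\ref{shift}), the difference
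\[
\sum_{e\in T}\tilde\tau_e-\sum_{e\in T'}\tilde\tau_e
\]
is then independent of the shift. But it is negative at the shift of $T$ and positive at that of $T'$, a contradiction. A basic tree is thus determined by two vectors of $n$ nonnegative integers, each with sum $n-1$. There are $\binom{2n-2}{n-1}^2\le16^{n-1}$ such pairs of vectors.

\emph{An optimal shift comes from a basic tree.} By Proposition \ref{tree}, the set $E_0$ of zero edges of an optimal shift connects all vertices. Apply Proposition \ref{tree} again, to the network $E_0$ with time delays $w$. This gives a spanning tree $T\subseteq E_0$ that favours every other edge of $E_0$. The optimal shift equals $\eta^T$ up to a constant, so $T$ is basic. Consequently
\begin{equation}\label{sumT}
\lambda^{n_z^*-(n-1)}\le\sum_T\mathbf 1[T\text{ is basic}]\;\lambda^{|\{f\in P\setminus T\,:\,\tau_f=h_f\}|}.
\end{equation}

\emph{Comparison with a thinned network.} Fix $T$ and condition on finite values of its time delays, which fixes every $h_f$. Write $\pi_f=\Pr(\tau_f=h_f)$ and $\beta_f=\Pr(\tau_f<h_f)$. By independence, the term of $T$ in (\ref{sumT}) has conditional expectation $\prod_{f\in P\setminus T}\varphi_f$, with $\varphi_f$ given below.

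Consider also the thinned network, in which each pair is additionally deleted with probability $1/2$, independently. Given the same finite values on $T$, the tree is basic in the thinned network with probability $\prod_{f\in P\setminus T}\varphi'_f$. The factors are
\[
(\varphi_f,\varphi'_f)=\begin{cases}
\big(1-\beta_f+(\lambda-1)\pi_f,\ \ 1-\beta_f/2\big)&\text{if $T$ favours $f$},\\
\big(1-\beta_f-\pi_f,\ \ 1-(\beta_f+\pi_f)/2\big)&\text{otherwise}.
\end{cases}
\]
In the first case $\varphi_f-\varphi'_f=(\lambda-1)\pi_f-\beta_f/2\le\mu_f/2\le\mu_f\varphi'_f$. This also holds if $h_f\notin D$, since then $\pi_f=0$. In the second case $\varphi_f\le\varphi'_f$. Thus $\varphi_f\le e^{\mu_f}\varphi'_f$ in both cases.

Each list of finite values on $T$ is $2^{n-1}$ times as likely in the original network as in the thinned one. Summing over these lists and over $T$, we obtain
\[
\E\,\lambda^{n_z^*-(n-1)}\le2^{n-1}e^{\sum_e\mu_e}\,\E\big[\text{number of basic trees after thinning}\big]\le32^{n-1}e^{\sum_e\mu_e}.
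\]
Jensen's inequality gives (\ref{upper}).
\end{proof}

We can now place unfavourable time delays on any topology.

\begin{prop}\label{sharp}
For every graph $G$ and every set $D$ of $q$ values, some assignment of time delays from $D$ has $n_z^*\le60M$.
\end{prop}

\begin{proof}
Let $z\ge1$, and draw the time delays of a graph with $n'$ vertices and $l'$ edges independently with
\begin{equation}\label{geom}
\Pr(\tau_e=a_j)=\frac{z^j}{z+z^2+\dots+z^q}.
\end{equation}
Take $\lambda=1+1/(2z)$, so that $2(\lambda-1)=1/z$ and $\ln\lambda\ge1/(3z)$. For $j\ge2$ we have $\Pr(\tau_e=a_j)/z=\Pr(\tau_e=a_{j-1})\le\Pr(\tau_e<a_j)$. Only $a_1$ contributes to $\mu_e$, and $\mu_e\le z^{-q}$. Applying Proposition \ref{moment} to each component gives
\begin{equation}\label{piece}
\E\,n_z^*\le n'+3z\,(n'\ln32+l'z^{-q})\le12zn'+3l'z^{1-q}.
\end{equation}

For $i\ge0$, let $E_i$ consist of the edges $(u,v)$ of $G$ with $2^{qi}\le\min(k_u,k_v)<2^{q(i+1)}$. These edges lie within a set of $n_i=\nu(2^{qi})$ vertices, and $|E_i|\le2^{q(i+1)}n_i$. Draw their time delays from (\ref{geom}) with $z=2^{i+1}$. By (\ref{piece}), the expected optimum of the subnetwork $E_i$ is at most $30\cdot2^in_i$. A shift admissible for $G$ is admissible for every $E_i$. Hence, for $G$,
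\[
\E\,n_z^*\le30\sum_{i\ge0}2^in_i=30\sum_v\ \sum_{i\ge0:\ 2^i\le k_v^{1/q}}2^i\le60M .
\]
Some assignment does not exceed the expectation.
\end{proof}

Propositions \ref{main} and \ref{sharp} show that, for every graph and every narrow set,
\begin{equation}\label{both}
\frac{n\langle k^{1/q}\rangle}{32\,\big(q+\ln(k_{\max}/k_{\min})\big)}\ \le\ \min_{\tau\in D^E}n_z^*\ \le\ 60\,n\langle k^{1/q}\rangle .
\end{equation}
For fixed $q$, the two sides differ by a constant factor when the degrees are comparable.

The last bound in (\ref{three}) is also sharp. Given $n-1\le l\le n(n-1)$, take a directed path through all vertices. Place the remaining edges among its first $m=\min(n,\lceil\sqrt l\rceil+1)$ vertices. Then $M\le2n+m(2m)^{1/q}$. For a fixed narrow set, the minimum of $n_z^*$ over all networks with $n$ vertices and $l$ edges is therefore
\begin{equation}
\Theta\big(n+l^{(q+1)/(2q)}\big).
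\end{equation}

Proposition \ref{moment} also covers uniformly random time delays, such as random integers in an interval, a case explored numerically in \cite{ws}. Here $D$ may be wide.

\begin{prop}\label{uniform}
On any graph, let the time delays be independent and uniform on any set of $q$ values. With $s=l/(q(n-1))$,
\begin{equation}
\max\Big(1,\frac s4\Big)\le\frac{\E\,n_z^*}{n-1}\le1+\frac{6+2s}{\ln(2+1/s)} .
\end{equation}
\end{prop}

\begin{proof}
Every shift with values in $\{0,a_1\}$ is admissible. A uniformly random such shift cancels each time delay equal to $a_1$ with probability at least $1/4$. The expected number of these time delays is $l/q$. Together with Proposition \ref{tree}, this proves the lower bound. For the upper bound take $\lambda=2+1/s$ in (\ref{upper}). Then $\sum_e\mu_e\le2(\lambda-1)l/q=(2s+2)(n-1)$, and $2+\ln32<6$.
\end{proof}

Thus $\E\,n_z^*=\Theta(n+l/q)$, with absolute constants, on every topology. The expected gain over the spanning tree is a factor of order $\km/q$ when $\km/q$ is large. This factor tends to one when $q/\km\to\infty$, whatever method is used.

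\section{Computational limits of the reduction}

A particular network may allow many more zeros than the worst case. We now show that no efficient method can exploit this in general. Put $\gamma=1/q$ if $D$ is narrow and $\gamma=0$ if $D$ is wide.

We use the theorem of H\aa stad and Zuckerman \cite{hastad,zuckerman}. Let $\alpha$ be the size of a largest independent set in an undirected graph $H$ with $N$ vertices. For every fixed $0<\delta<1/2$, it is NP-hard to distinguish $\alpha\ge N^{1-\delta}$ from $\alpha\le N^\delta$. Our reductions also use graph products and sparsification, which are standard tools for such results; see for instance \cite{trevisan} for the latter.

\begin{prop}\label{hard}
Fix a set $D$ of $q\ge2$ rational values and $0<\varepsilon<1/4$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm distinguishes
\begin{equation}\label{gap}
n_z^*\ge n\km^{1-\varepsilon}\qquad\text{from}\qquad n_z^*\le n\km^{\gamma+\varepsilon}
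\end{equation}
on strongly connected networks with time delays in $D$. For narrow $D$ this holds even if $k_{\max}\le2k_{\min}$. For wide $D$ it suffices to assume $\mathrm P\ne\mathrm{NP}$.
\end{prop}

\begin{proof}
Let $\delta=\varepsilon/3$, and let $H$ be as above, with $N$ large.

\emph{Common construction.} We shall choose an index set $X$ and an integer $b$. For each $g\in X$, create two blocks $L_g$ and $R_g$ of $b$ vertices each. Add all $b^2$ \emph{main edges} from $L_g$ to $R_g$, with time delay $a_q$. Choose a perfect matching of main edges. Link its edges into one directed cycle $C$ through all block vertices, using $|X|b$ \emph{return edges} with time delay $a_q$.

For $J\subseteq X$, let $\eta^J$ equal $0$ on $L_g$ and $a_q$ on $R_g$ when $g\in J$, with the two values exchanged when $g\notin J$. This shift cancels $|J|b^2$ main edges. A shift with values in $\{0,a_q\}$ can make a time delay negative only on an edge that goes from value $0$ to value $a_q$ and has time delay below $a_q$.

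The upper bounds rest on the following observation.
\begin{quote}
$(*)$ Suppose that an admissible shift cancels the main edges $(u,v)$ and $(u',v')$, and that $\eta_u\le\eta_{u'}$. Then every directed path from $u$ to $v'$ has total original time delay at least $a_q$.
\end{quote}
Indeed, summing (\ref{shift}) along the path shows that this total is at least $\eta_{v'}-\eta_u=a_q+\eta_{u'}-\eta_u$.

\emph{Wide sets.} Take $r=\lceil1/\delta\rceil$, $X=V(H)^r$ and $b=N^r$. For every $i\le r$ and every non-isolated vertex $w$ of $H$, add a relay vertex $h_{i,w}$. It receives an edge from every vertex of $L_g$ with $g_i=w$. It sends an edge to every vertex of $R_g$ with $g_i$ adjacent to $w$. These edges have time delay $a_1$, and each relay has at most $b^2$ of them. The network is strongly connected, with $n=\Theta(b^2)$ and $\km=\Theta(b)$.

Let $I$ be a maximum independent set of $H$ and $J=I^r$. Extend $\eta^J$ by giving $h_{i,w}$ the value $0$ if $w\in I$ and $a_q$ otherwise. No relay edge goes from $0$ to $a_q$, so the shift is admissible.

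Conversely, suppose that an admissible shift cancels main edges with indices $g$ and $g'$. If $g_i$ and $g'_i$ were adjacent, the relays would give paths of time delay $2a_1<a_q$ from all of $L_g$ to all of $R_{g'}$, and from all of $L_{g'}$ to all of $R_g$. This contradicts $(*)$. The indices of the cancelled main edges therefore lie in a product of $r$ independent sets. Counting all relay and return edges as possible zeros, we get
\[
\alpha^rb^2\le n_z^*\le(\alpha^r+rN+1)\,b^2 .
\]
Since $N\le b^\delta$, the two cases for $\alpha$ give $n_z^*/n=\Omega(b^{1-\delta})$ and $n_z^*/n=O(b^\delta)$. This proves (\ref{gap}) by a deterministic reduction.

\emph{Narrow sets.} Take
\[
X=V(H),\qquad z=\big\lceil N^{(1+\delta)/(q-1)}\big\rceil,\qquad b=z^q .
\]
Then $n=2Nb$, $z\ge2$ and $Nz\le b$. Call $(u,v)\in L_g\times R_{g'}$ a \emph{candidate} if $g$ and $g'$ are adjacent in $H$. Independently, make each candidate a \emph{blocking edge} of time delay $a_j$ with probability $z^j/(Nb)$, for $j=1,\dots,q-1$, and leave it absent otherwise. The probability that it is present lies between $N^\delta/b$ and $2/(Nz)$.

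The expected number of blocking edges at a vertex is at most $2b/z=o(b)$. By Chernoff's bound, with probability $1-o(1)$ all degrees lie between $b+1$ and $2b$.

If $I$ is independent in $H$, no blocking edge goes from $0$ to $a_q$ under $\eta^I$. Hence $n_z^*\ge\alpha b^2$ in every outcome.

To bound the zeros among the blocking and return edges, apply Proposition \ref{moment} to the candidates together with the cycle $C$, with $\lambda=1+1/(2z)$. As in Proposition \ref{sharp}, only $a_1$ contributes for a candidate, and $\mu_e=1/(Nb)$. There are at most $(Nb)^2$ candidates. Each of the $n$ edges of $C$ has $\mu_e=1/z\le1/2$. So $\sum_e\mu_e\le n$, and the expected optimum of this subnetwork is at most
\[
n+3z(1+\ln32)\,n\le14zn\le28b^2 .
\]
By Markov's inequality, with probability at least $9/10$ no admissible shift cancels more than $280b^2$ blocking and return edges.

It remains to bound the cancelled main edges. Put $m=2\alpha b$. Fix a sequence $(u_1,v_1),\dots,(u_m,v_m)$ of vertex-disjoint main edges, with indices $g^1,\dots,g^m$. Form a graph on $\{1,\dots,m\}$ by joining $i$ and $j$ when $g^i$ and $g^j$ are equal or adjacent. Its independence number is at most $\alpha$. By Tur\'an's theorem \cite{as}, it has at least $m(m/\alpha-1)/2=m(2b-1)/2$ edges. Each index occurs at most $b$ times, so at most $m(b-1)/2$ of these edges come from equal indices. Thus at least $mb/2$ of the distinct pairs $(u_i,v_j)$ with $i<j$ are candidates. The probability that they are all absent is at most $\exp(-mN^\delta/2)$.

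There are at most $(Nb^2)^m$ sequences, and $b$ is polynomial in $N$, so
\[
(Nb^2)^m\exp(-mN^\delta/2)=o(1).
\]
With probability $1-o(1)$, every such sequence therefore has a blocking edge $(u_i,v_j)$ with $i<j$. In that event no admissible shift cancels $m$ disjoint main edges, because ordering them by increasing $\eta_{u_i}$ would contradict $(*)$. The endpoints of a maximal matching of cancelled main edges then form a set of fewer than $2m$ vertices that meets all cancelled main edges. Each vertex lies on $b$ main edges, so at most $2mb=4\alpha b^2$ are cancelled.

Altogether, with probability at least $9/10-o(1)$, the degrees lie between $b+1$ and $2b$, and
\[
\alpha b^2\le n_z^*\le284\,\alpha b^2 .
\]
If $\alpha\ge N^{1-\delta}$, then $n_z^*/n\ge bN^{-\delta}/2\ge b^{1-\delta}/2$. If $\alpha\le N^\delta$, we use $N=\Theta(b^{(1-1/q)/(1+\delta)})$ and $(1-\delta)/(1+\delta)\ge1-2\delta$ to get
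\[
n_z^*/n\le142\,bN^{-(1-\delta)}=O(b^{1/q+2\delta}).
\]
As $\km=\Theta(b)$ and $2\delta<\varepsilon$, an algorithm for (\ref{gap}) would solve an NP-hard problem in randomized polynomial time with bounded error.
\end{proof}

The two cases in (\ref{gap}) differ by a factor $\km^{1-\gamma-2\varepsilon}$. For narrow sets, the exponent in the approximation ratio $O(k_{\max}^{1-1/q})$ of Proposition \ref{main} is therefore optimal. For wide sets, a spanning tree already gives the ratio $l/(n-1)\le\km$, and this exponent is optimal too. These statements concern the ratio as a function of the degree; we do not determine its best exponent as a function of $n$.

\section{Conclusions}

The number of removable time delays is governed by the number of distinct values and by the ratio of the extreme ones. When this ratio is at most two, the guarantee $n-1$ rises to the order $n\langle k^{1/q}\rangle$, up to the logarithmic factor in (\ref{both}), and a simple choice of source vertices attains it. When the ratio exceeds two, the spanning tree bound can be exact on dense networks. In both regimes it is hard to gain a further power of the degree, even on networks that allow $n\km^{1-\varepsilon}$ zeros.

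We have not optimized the constants. For $q\ge2$, the bound $nk_{\min}^{1/q}/(32q)$ exceeds $n$ only when $k_{\min}>(32q)^q$, so the proved gain concerns networks of large degree with few delay values. On other networks the algorithm still returns at least $n-1$ zeros. The best dependence on $q$, and the exact worst case for very heterogeneous degrees, remain open.

\end{document}
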